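\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5in}
\begin{center}
{\LARGE \bf Thermal Leptogenesis at 10 TeV\\[4pt]
with Hierarchical Singlet Fermions\\}
\vspace{1.0in}
\end{center}
\begin{abstract}
Suppose that the baryon asymmetry of the Universe comes from the decay of the
lightest of several hierarchical singlet fermions, produced thermally by its
own Yukawa couplings. Its mass must then normally exceed $10^9$ GeV. Known
exceptions reach $10^6$ GeV in the seesaw model, and washout has been argued to
exclude masses below 80 TeV even when neutrino masses impose no constraint.
It is shown analytically that about 10 TeV is enough, with three singlets in
the mass ratio $1:3:9$ and no other new field. The CP asymmetry is due to an
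operator of dimension seven. Its washout falls so fast with temperature that
the yield is largest when the lightest singlet decays just before the
sphalerons freeze out. The price is a cancellation to about one part in $10^9$
in the neutrino mass matrix.
\end{abstract}

\newpage
\baselineskip 20pt
Heavy singlet fermions $N_i$ with Majorana masses $M_i$ and couplings
$h_{\alpha i}(l_\alpha\phi)N_i$ to the lepton and Higgs doublets of the
Standard Model (SM) give the neutrinos the seesaw masses \cite{seesaw}
\begin{equation}
{\cal M}_\nu=-v^2\sum_i\frac{h_ih_i^T}{M_i},
\label{seesaw}
\end{equation}
where $h_i$ is the $i$th column of $h$ and $v=174$ GeV. Their decays also
create a lepton asymmetry \cite{fy}. Sphalerons turn part of it into a baryon
asymmetry \cite{krs}, as long as the temperature exceeds $T_s=131.7$ GeV
\cite{drt}.

For a hierarchical spectrum, the smallness of ${\cal M}_\nu$ limits the CP
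asymmetry in these decays. The mass of the lightest singlet, and with it the
reheating temperature $T_h$, must then be at least of order $10^9$ GeV
\cite{di}. This is the Davidson-Ibarra bound. It conflicts with any cosmology
which needs a low $T_h$, for example to avoid an excess of gravitinos.

Much lighter singlets are possible if they are nearly degenerate \cite{res}, if
the asymmetry comes from oscillations or thermal coherences \cite{osc}, or if
they have additional interactions \cite{scalar}. None of these is used here.
We keep the original assumptions: the only new fields are singlet fermions,
their successive masses differ by at least a factor of three, their initial
abundance is zero, and the asymmetry comes from their decays. In this setting,
Ma, Sahu, and Sarkar \cite{mss} proposed to reach $4\times10^8$ GeV with a
singlet $S$ which couples to leptons only through a small mixing. The lowest
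masses known to us from complete calculations are about $10^6$ GeV. They rely
on flavour effects, together with an approximate $B-L$ symmetry \cite{rpr} or
with cancellations in ${\cal M}_\nu$ \cite{moffat}. Hambye {\it et al.}
\cite{hambye} had noticed earlier that such cancellations allow a large CP
asymmetry from an operator of dimension seven. They concluded that masses well
below $10^8$ GeV are possible, but did not include the washout due to that
operator. Washout is in fact the more general obstacle. Racker \cite{racker}
studied a model free of the neutrino mass constraint, and found that washout
alone requires a mass above 80 TeV for zero initial abundance, massless decay
products, and no degeneracy. He showed that late decays evade this bound if
some other interaction first produces the singlets.

Here it is shown that the CP asymmetry of Ref.~\cite{hambye} makes late decays
effective with no other interaction, and that the mass can then be as low as
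10 TeV. We use the model of Ref.~\cite{mss}, in which $S$ is odd under a $Z_2$
symmetry broken only by the mass terms $d_iN_iS$. Two $N_i$ are enough, so that
the singlet mass matrix in the basis $(N_1,N_2,S)$ is
\begin{equation}
{\cal M}=\begin{pmatrix}M_1&0&d_1\\0&M_2&d_2\\d_1&d_2&M_S\end{pmatrix},
\qquad |d_i|\ll M_S<M_1<M_2 .
\end{equation}
To first order in $d_i$ it is diagonalized by $N_i\to N_i-\theta_iS$ and
$S\to S+\sum_i\theta_i^*N_i$. This gives $S$ the Yukawa couplings
\begin{equation}
y=-\sum_i\theta_ih_i,\qquad
\theta_i=\frac{M_id_i+M_Sd_i^*}{M_i^2-M_S^2}.
\end{equation}
In the mass basis this is just the canonical seesaw model with three singlets,
to which all our results therefore apply. The $Z_2$ serves to explain why $y$
is small. We work without supersymmetry.

The width of $S$, the expansion rate, and their ratio at $T=M_S$ are
\begin{equation}
\Gamma_S=\frac{y^\dagger y}{8\pi}M_S,\qquad H=\frac{T^2}{M_*},\qquad
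K_S=\frac{\Gamma_SM_*}{M_S^2},
\end{equation}
where $M_*=M_{Planck}/(1.66\,g_*^{1/2})=7.11\times10^{17}$ GeV for
$g_*=106.75$. Let $Y$ denote a number density divided by the entropy density
$2\pi^2g_*T^3/45$. The quantity to be explained is
$\eta_B=7.04\,Y_B=6.1\times10^{-10}$ \cite{planck}.

With $r_i=M_S/M_i$, the one-loop CP asymmetry in $S$ decay is \cite{crv}
\begin{equation}
|\epsilon_S|=\frac{1}{8\pi\,y^\dagger y}
\Big|\sum_i{\rm Im}\big[(y^\dagger h_i)^2\big]F(r_i)\Big|,
\label{eps}
\end{equation}
where
\begin{equation}
F(r)=\frac{r}{1-r^2}+\frac1r\left[\Big(1+\frac1{r^2}\Big)\ln(1+r^2)-1\right]
=\sum_{k=0}^\infty f_k\,r^{2k+1},\qquad
f_k=1+\frac{(-1)^k}{(k+1)(k+2)}.
\label{F}
\end{equation}
The heavier singlets thus enter through the matrices
\begin{equation}
C_k=\sum_i h_ih_i^T\,r_i^{2k+1}.
\end{equation}
In units of $M_S$, these are the coefficients of the operators
$(l\phi)(-\partial^2)^k(l\phi)$ of dimension $5+2k$. Now
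$C_0=-M_S{\cal M}_\nu/v^2$, apart from a term proportional to $yy^T$ which
drops out of Eq.~(\ref{eps}). For any number of singlets, the $k=0$ term
therefore obeys the Davidson-Ibarra inequality
\begin{equation}
|\epsilon_S^{(0)}|\leq\frac{3M_Sm_3}{16\pi v^2},
\label{di}
\end{equation}
where $m_3$ is the largest neutrino mass.

It follows that mixing alone gains nothing. The enhancement found in
Ref.~\cite{mss} comes from using the 21 element of the matrix
$(h^\dagger h)^2$, whereas Eq.~(\ref{eps}) contains the square of the element
$(h^\dagger h)_{21}$. In the example given there this square is real, and
$\epsilon_S$ vanishes for real $d_2$. A complex $d_2$ restores an asymmetry,
but since $N_1$ dominates ${\cal M}_\nu$ in that example, Eq.~(\ref{di}) holds
up to relative corrections of order $r_1^2$.

We keep the relative factor $-i$ between the two columns in that example, but
let $N_1$ and $N_2$ cancel in ${\cal M}_\nu$, as in Ref.~\cite{hambye}. Take
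\begin{equation}
h_1=\lambda_1a,\qquad h_2=-i\lambda_2a+\delta,\qquad
\frac{\lambda_1^2}{M_1}=\frac{\lambda_2^2}{M_2},
\label{texture}
\end{equation}
where $\lambda_{1,2}$ are real, $a$ is a unit vector in flavour space, and
$\delta$ is a very small vector. Then
\begin{equation}
{\cal M}_\nu=ab^T+ba^T,\qquad b=i\lambda_2v^2\delta/M_2,
\label{mnu}
\end{equation}
up to terms of order $\delta^2$. This form is known to fit all oscillation data
with one massless neutrino \cite{gavela}. Explicitly, the normally ordered
matrix $m_2u_2u_2^T+m_3u_3u_3^T$, with $u_j$ the columns of the mixing matrix,
is obtained for
\begin{equation}
a=\frac{\sqrt{m_3}\,u_3+i\sqrt{m_2}\,u_2}{\sqrt{m_2+m_3}},\qquad
b=\frac{\sqrt{m_2+m_3}}{2}\,\big(\sqrt{m_3}\,u_3-i\sqrt{m_2}\,u_2\big).
\end{equation}
Let $p_\alpha=|a_\alpha|^2$. For the best-fit masses and angles \cite{nufit},
$p_\mu$ and $p_\tau$ exceed 0.13 whatever the phases. We choose the Majorana
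phase to maximize $p_e$, which gives $p_e=0.12$.

Radiative corrections do not spoil this fit. If $\delta$ and the charged-lepton
Yukawa matrix $Y_e$ vanish, the theory has a $U(2)$ symmetry acting on the two
doublets orthogonal to $a$, so that ${\cal M}_\nu\propto aa^T$ to all orders.
At first order in $\delta$ or $Y_eY_e^\dagger$, every term still has $a$ as one
of its two factors. These corrections only shift $b$, and are compensated by a
shift of $\delta$. The shift along $a$ changes $\lambda_2^2$ by about one
percent \cite{loop}, and the transverse shift is of order
$y_\tau^2/16\pi^2\sim10^{-6}$. What remains is of second order in the latter,
about $10^{-4}$ eV for the parameters used below.

Moreover, the SM has only one operator of dimension five. Once ${\cal M}_\nu$
has been fitted, its full coefficient is fixed, loops included, and it is this
coefficient which plays the role of $C_0$ at energies below $M_1$. It is of
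order $M_Sm_3/v^2\sim10^{-11}$, apart from loop-suppressed terms of order
$C_1v^2/M_S^2$. Both are negligible in what follows. The higher coefficients do
not cancel:
\begin{equation}
C_k=c_k\,aa^T,\qquad c_k=\lambda_1^2r_1\,(r_1^{2k}-r_2^{2k}).
\label{ck}
\end{equation}
Let $d_2=0$, so that $y=|y|e^{i\vartheta}a$ with $|y|$ and $\vartheta$ free.
(The contribution of $S$ to ${\cal M}_\nu$ is one more small shift of $b$.)
We take $\vartheta=\pm\pi/4$, with the sign which gives an excess of baryons.
The average $B-L$ produced per decay is then
\begin{equation}
\epsilon_S=\frac{5\rho\,c_1}{48\pi},\qquad
\rho=\frac65\;\frac{F(r_1)/r_1-F(r_2)/r_2}{r_1^2-r_2^2},
\label{eps7}
\end{equation}
of which a fraction $p_\alpha$ is in flavour $\alpha$. Since all $f_k$ are
positive, $\rho$ exceeds one and grows with $r_1$ and $r_2$. For $r_1=1/3$ and
$r_2=1/9$ it is 1.178.

A scaling argument shows why the dimension of the operator matters. Let
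$z=M_S/T$. An operator of dimension $5+2k$ which generates $\epsilon_S$ also
erases lepton number, at a rate
$\Gamma_W\propto\epsilon_S^2\,T\,z^{-4k-2}$. This rate drops below $H$ at
$z=z_w$, where $z_w^{4k+1}\propto\epsilon_S^2M_*/M_S$. For $S$ to live that
long we need $K_S\sim z_w^{-2}$, and its abundance is proportional to $K_S$.
Hence
\begin{equation}
\eta_B\propto\epsilon_SK_S\propto
\left(\frac{M_S}{M_*}\right)^{1/2}z_w^{(4k-3)/2}.
\label{scaling}
\end{equation}
For $k=0$, which is the case of Ref.~\cite{racker}, a later decay gives less
asymmetry. For $k=1$ it gives more, and the gain continues until the sphalerons
freeze out. We now calculate this effect.

Consider first the $\Delta L=2$ scatterings. For incoming leptons 1, 2 of
flavours $\alpha,\beta$ and incoming Higgs bosons 3, 4, the amplitude is, up to
a phase,
\begin{equation}
{\cal A}=|s_{12}|^{1/2}\big[\varepsilon_{13}\varepsilon_{24}P(s_{13})
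+\varepsilon_{14}\varepsilon_{23}P(s_{14})\big],\qquad
P(q^2)=\sum_i\frac{h_{\alpha i}h_{\beta i}M_i}{M_i^2-q^2}
\simeq a_\alpha a_\beta\frac{c_1q^2}{M_S^3}.
\label{amp}
\end{equation}
Here $s_{mn}$ is the squared total momentum of particles $m$ and $n$, and
$\varepsilon_{mn}$ is the antisymmetric tensor in their $SU(2)$ indices. The
sum over these indices gives
\begin{equation}
\sum|{\cal A}|^2=4p_\alpha p_\beta\frac{c_1^2}{M_S^6}\,|s_{12}|\,
(s_{13}^2+s_{14}^2+s_{13}s_{14}).
\end{equation}
The reduced cross sections $\hat\sigma=(8\pi s)^{-1}\int dt\sum|{\cal A}|^2$,
summed over flavours, are then
\begin{align}
\hat\sigma(l\phi\to\bar l\bar\phi)&=\frac{c_1^2s^3}{2\pi M_S^6}
\int_0^1dw\,(1-w)(1-w+w^2)=\frac{5c_1^2s^3}{24\pi M_S^6},\\
\hat\sigma(ll\to\bar\phi\bar\phi)&=\frac14\,\frac{c_1^2s^3}{2\pi M_S^6}
\int_0^1dw\,(1-w+w^2)=\frac{5c_1^2s^3}{48\pi M_S^6},
\end{align}
where $w=-u/s$ and the factor $1/4$ accounts for the two pairs of identical
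particles. As a check of Eq.~(\ref{amp}), its projection on the quantum numbers
of $S$ is proportional to $P(s)+\int_0^1dw\,(1-w)P(-ws)$. This reproduces the
coefficients $f_k$ of Eq.~(\ref{F}), as unitarity requires.

Let ${\cal K}_1$ be the modified Bessel function. Using
$\int_0^\infty dx\,x^{2n+2}{\cal K}_1(x)=2^{2n+1}n!\,(n+1)!$, we find the total
reaction density for Boltzmann statistics,
\begin{equation}
\gamma=\frac{T}{64\pi^4}\int_0^\infty ds\,\sqrt s\,
{\cal K}_1\Big(\frac{\sqrt s}{T}\Big)\,\frac{5c_1^2s^3}{16\pi M_S^6}
=\frac{180\,c_1^2\,T^{10}}{\pi^5M_S^6}.
\label{gamma}
\end{equation}

The exchange of $N_{1,2}$ also changes lepton flavour while conserving lepton
number \cite{lfe}, through $l\phi\to l\phi$, $l\bar\phi\to l\bar\phi$, and
$\phi\bar\phi\to l\bar l$. The reduced cross sections are given in Eq.~(3.7) of
Ref.~\cite{rpr}. For $s\ll M_1^2$ they equal $p_\alpha p_\beta Q^2s^2/4\pi$
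times 1, 1, and $1/3$ respectively, with
$Q=\sum_i\lambda_i^2/M_i^2=c_1/[(r_1-r_2)M_S^2]$. Their total reaction density
is $p_\alpha p_\beta\gamma_F$, where
\begin{equation}
\gamma_F=\frac{7Q^2T^8}{\pi^5}=\frac{7z^2}{180\,(r_1-r_2)^2}\,\gamma .
\label{gammaF}
\end{equation}

Let $n_\alpha$ be the density of $B/3-L_\alpha$, and $n=\sum_\alpha n_\alpha$.
In terms of the chemical potentials of $l_\alpha$ and $\phi$, define
$\chi_\alpha=(\mu_\alpha+\mu_\phi)/T$ and
$\bar\chi=\sum_\alpha p_\alpha\chi_\alpha$. A $\Delta L=2$ reaction proceeds at
a net rate proportional to $\chi_\alpha+\chi_\beta$, and a flavour-changing one
at a net rate proportional to $\chi_\alpha-\chi_\beta$. At large $z$, when all
inverse decays have stopped, we thus have
\begin{equation}
\dot n_\alpha+3Hn_\alpha=p_\alpha\big[\epsilon_S\Gamma_Sn_S
+2\gamma(\chi_\alpha+\bar\chi)+2\gamma_F(\chi_\alpha-\bar\chi)\big].
\label{flav}
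\end{equation}
The sphalerons and all SM Yukawa interactions are in equilibrium. With
$\Sigma=\sum_\alpha\mu_\alpha$, these conditions and hypercharge neutrality give
$\mu_q=-\Sigma/9$ for the quark doublets and $\mu_\phi=4\Sigma/21$ \cite{ht}.
Therefore $n_\alpha=-(T^2/6)(3\mu_\alpha+16\Sigma/63)$, and
\begin{equation}
\chi_\alpha=-\frac{6}{T^3}\Big(\frac{n_\alpha}{3}+\frac{20\,n}{711}\Big),
\qquad n_B=\frac{28}{79}\,n .
\label{chem}
\end{equation}
By Eqs.~(\ref{flav}) and (\ref{chem}), differences among the $n_\alpha$ relax
at a rate of at least $4p_{min}\gamma_F/T^3$, where $p_{min}=0.12$ is the
smallest $p_\alpha$. This rate will be seen to be far above both $H$ and the
washout rate. We may then set $n_\alpha=n/3$, so that $\bar\chi=-66n/(79T^3)$.
Summing Eq.~(\ref{flav}) over flavours, we find $\Gamma_W=264\gamma/(79T^3)$ and
\begin{equation}
\frac{dY_{B-L}}{dz}=\epsilon_SK_Sz\,Y_S-\frac{5z_w^5}{z^6}\,Y_{B-L},\qquad
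z_w^5=A\,c_1^2\,\frac{M_*}{M_S},\qquad A=\frac{9504}{79\pi^5}=0.393 .
\label{be}
\end{equation}

For $K_S\ll1$, the production of $S$ is over long before its decay begins.
Inverse decays create it at the rate $\Gamma_SM_S^2T{\cal K}_1(z)/\pi^2$ per unit
volume \cite{bdp}, and it later decays nearly at rest, with
$\Gamma_St=K_Sz^2/2$. Starting from zero abundance, we obtain at large $z$
\begin{equation}
Y_S=\frac{45K_S}{2\pi^4g_*}\,e^{-K_Sz^2/2}\int_0^\infty dx\,x^3{\cal K}_1(x)
=\frac{135K_S}{4\pi^3g_*}\,e^{-K_Sz^2/2}.
\label{YS}
\end{equation}
Kinetic equilibrium of $S$ is not needed for this. Since $x{\cal K}_1(x)\leq1$,
a finite reheating temperature removes at most a fraction
$(2/9\pi)(M_S/T_h)^3$ of the integral, which is below one percent for
$T_h=2M_S$.

We now integrate Eq.~(\ref{be}) up to $z_s=M_S/T_s$:
\begin{equation}
Y_{B-L}(z_s)=\epsilon_S\,\frac{135K_S^2}{4\pi^3g_*}\int_0^{z_s}dz\,z\,
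\exp\left[-\frac{K_Sz^2}{2}-\frac{z_w^5}{z^5}+\frac{z_w^5}{z_s^5}\right].
\end{equation}
The two free couplings $|y|$ and $\lambda_1$ may be traded for
\begin{equation}
\kappa=\frac{K_Sz_s^2}{2},\qquad \omega=\frac{z_w^5}{z_s^5},
\qquad\mbox{so that}\qquad
c_1=z_s^3\left(\frac{\omega T_s}{AM_*}\right)^{1/2}.
\label{trade}
\end{equation}
Using Eqs.~(\ref{eps7}) and (\ref{chem}), we arrive at the main result,
\begin{equation}
\eta_B=7.04\cdot\frac{28}{79}\cdot\frac{225\,\rho}{64\pi^4g_*}\,
\frac{M_S\,J}{\sqrt{AT_sM_*}}
=1.39\times10^{-9}\,\rho\,J\left(\frac{M_S}{10~{\rm TeV}}\right),
\label{result}
\end{equation}
where
\begin{equation}
J(\kappa,\omega)=4\kappa^2\sqrt\omega\int_0^1dx\,x\,
e^{-\kappa x^2-\omega(x^{-5}-1)}.
\end{equation}

The maximum of $J$ can be bounded on both sides in closed form. For a lower
bound, keep only $1/2\leq x\leq1$. The measure $x\,dx$ has total weight $3/8$
there, with averages $\langle x^2\rangle=5/8$ and $\langle x^{-5}\rangle=56/9$.
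The convexity of the exponential gives
\begin{equation}
J\geq\frac32\,\kappa^2\sqrt\omega\;e^{-5\kappa/8-47\omega/9},
\qquad\mbox{hence}\qquad J\Big(\frac{16}{5},\frac{9}{94}\Big)>0.39 .
\label{lower}
\end{equation}
For an upper bound, use $\kappa^2e^{-\kappa x^2}\leq4/(e^2x^4)$ and substitute
$\xi=x^{-5}-1$. Since $\xi^{1/2}(1+\xi)^{-3/5}$ is largest at $\xi=5$,
\begin{equation}
J\leq\frac{16\sqrt\omega}{5e^2}\int_0^\infty
\frac{e^{-\omega\xi}\,d\xi}{(1+\xi)^{3/5}}
\leq\frac{16}{5e^2}\,\frac{\sqrt{5\pi}}{6^{3/5}}<0.59 .
\end{equation}
For $M_1\geq3M_S$ and $M_2\geq3M_1$, the smallest mass at which
Eq.~(\ref{result}) reaches the observed $\eta_B$ therefore satisfies
\begin{equation}
6.3~{\rm TeV}<M_S^{min}<9.6~{\rm TeV}.
\label{window}
\end{equation}
The first inequality is a limit on this mechanism only, not on the whole
parameter space of the seesaw model.

As an explicit example, take $\kappa=16/5$, $\omega=9/94$, and
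\begin{equation}
(M_S,M_1,M_2)=(10,\,30,\,90)~{\rm TeV}.
\end{equation}
Then $z_s=75.9$, $z_w=47.5$, $K_S=1.11\times10^{-3}$, and
$c_1=2.94\times10^{-3}$, which correspond to
\begin{equation}
\lambda_1=0.30,\qquad\lambda_2=0.52,\qquad|y|=2.0\times10^{-8},\qquad
|d_1|=2.1~{\rm MeV}.
\end{equation}
The CP asymmetry is $\epsilon_S=1.15\times10^{-4}$, about $10^8$ times the
bound of Eq.~(\ref{di}). Equations (\ref{result}) and (\ref{lower}) give
$\eta_B>6.3\times10^{-10}$, and any excess is removed by changing $\vartheta$.

The approximations can now be checked. The lower bound uses only decays at
$38<z<76$, where the inverse decays into $S$ and $N_1$ carry the factors
$e^{-z}$ and $e^{-3z}$ and are negligible. In this range Eq.~(\ref{gammaF})
gives a flavour relaxation rate above $0.11z^2\,\Gamma_W$, which exceeds both
$\Gamma_W$ and $H$ more than a hundredfold. Any asymmetry present at $z=20$ is
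reduced by about $e^{-(z_w/20)^5}\simeq e^{-75}$. This removes the asymmetry of
opposite sign made during the production of $S$, as well as any from $N_{1,2}$.
Finally, the mean value of $s$ in Eq.~(\ref{gamma}) is $80T^2$, so the
expansion parameter $s/M_1^2$ in Eq.~(\ref{amp}) is below one percent.

The calculation is of leading order. It omits quantum statistics in the rates,
thermal masses, and higher orders in the gauge and Yukawa couplings. These
effects should be small, because the particles responsible for washout have a
mean energy of $5T$, and $S$ is made mostly at $z\simeq3$. The last decays occur
just below the electroweak crossover at 160 GeV. The collision energy
$\sqrt s\simeq9T$ is then still far above all SM masses, and the factor $28/79$
changes by less than ten percent \cite{ht}. We have not computed these
corrections, but the conclusion does not depend on their precise size. With the
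same $\kappa$, $\omega$, and mass ratios, $M_S=15$ TeV requires
$\lambda_1=0.55$ and $\lambda_2=0.95$, and gives $\eta_B>9.5\times10^{-10}$.
This would suffice even if Eq.~(\ref{result}) were too large by a factor of 1.5.

The cost of the low scale is fine tuning. In the example, $N_1$ and $N_2$ each
contribute $\lambda_1^2v^2/M_1=0.09$ GeV to ${\cal M}_\nu$, and must cancel to
one part in $2\times10^9$. No symmetry of the model enforces this, and it is
much more severe than the tuning in Ref.~\cite{moffat}. It is, however,
consistent with experiment. The total squared mixing of light and heavy
neutrinos is $Qv^2=4\times10^{-6}$, so that
$B(\mu\to e\gamma)\simeq(3\alpha/8\pi)\,p_ep_\mu\,Q^2v^4<2\times10^{-15}$. For a
nuclear momentum $k_F\sim0.2$ GeV, the singlets add only about
$p_ec_1v^2k_F^2/M_S^3\sim4\times10^{-4}$ eV to the effective mass in
neutrinoless double beta decay.

To conclude, three hierarchical singlet fermions can account for both the
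neutrino data and the baryon asymmetry with a lightest mass of about 10 TeV and
a reheating temperature of about 20 TeV. This mass is five orders of magnitude
below the Davidson-Ibarra bound, two below the seesaw solutions of
Refs.~\cite{rpr,moffat}, and a factor of eight below the washout bound of
Ref.~\cite{racker}. The last bound is evaded because the CP asymmetry comes
from an operator of dimension seven, for which a later decay increases the
yield.

\end{document}
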